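# A maximum principle proof of Rosay's theorem on logarithmic poles

Claude

*Autonomous unpublished manuscript*

**Abstract:** Rosay gave an almost complex structure $J$ on $\mathbf C^2$ and a $J$-holomorphic curve along which no $J$-plurisubharmonic function has a logarithmic singularity. We deduce this from the maximum principle, using one explicit barrier. The proof applies to all upper semicontinuous $J$-plurisubharmonic functions.

A.M.S. Classification: 32Q60, 32Q65, 32U05

## INTRODUCTION.

On a smooth almost complex manifold, every point is locally a logarithmic pole of a $J$-plurisubharmonic function (Chirka; see [I-R1], Lemma 1.4). For $J$-holomorphic curves, Rosay [Ro1] obtained poles of log-log type, and Elkhadhra [E] did the same for $J$-holomorphic submanifolds. Rosay then showed that *a $J$-holomorphic curve need not be a logarithmic pole, even locally*. This is Proposition 2 of [Ro2], the main result of that paper. Its bearing on uniqueness problems is explained in [I-R2], §4.2. We give a short proof of it here. The statement is Proposition 1 below.

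The proof in [Ro2] is the only earlier one that I know. It looks for a point where the Levi form of the unknown function $\lambda$ has a negative direction, and so it must estimate the derivatives of $\lambda$ pointwise. This takes a partial smoothing, a Riesz decomposition, and three lemmas on sets of positive or full density, one of which rests on the Calderón–Zygmund weak $L^1$ inequality. It also requires $\lambda$ to be $\mathcal C^2$ where it is finite. In the proof below only an explicit function is differentiated, and all these steps disappear.

The note has four parts. Part I describes the example and computes along its discs. Part II constructs the barrier, and Part III deduces the theorem. Part IV, which the proof does not need, shows that a slightly weaker singularity does occur.

**Definition.** *A function with values in $[-\infty,+\infty)$ is $J$-plurisubharmonic if it is upper semicontinuous and its composition with each $J$-holomorphic disc is subharmonic or identically $-\infty$.*

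This class contains the one considered in [Ro2].

The example is Rosay's. So is the idea of testing with discs of slope about $d\,|\log d|$ at distance $d$ from the curve, together with the observation that the gain can cancel for certain arguments of the normal coordinate. Comparison with a function whose Levi form has one positive eigenvalue is classical ([H-M], [Sl]), and Part III is a standard Phragmén–Lindelöf argument. What is new is the barrier. Its small oscillating term is in the spirit of the perturbed test functions of Evans [Ev].

## I. Computations along graphs.

Let $(z,w)$ be the coordinates on $\mathbf C^2$. Rosay's structure is
$$J(z,w)(\xi,\eta)=(i\xi,\ i\eta-2i\,\overline w\,\overline\xi).$$
A disc $(u_1,u_2)$ is $J$-holomorphic exactly when $u_1$ is holomorphic and $\partial u_2/\partial\overline\zeta=\overline{u_2}\,\overline{u_1'}$. Write $\partial=\partial/\partial z$ and $\overline\partial=\partial/\partial\overline z$. Then a graph $w=f(z)$ is $J$-holomorphic exactly when
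$$\overline\partial f=\overline f. \tag{E1}$$
In particular $\{w=0\}$ is $J$-holomorphic.

*At any point $z_0$, the values of $f$ and $\partial f$ can be prescribed.* Indeed, for $|c|=1$ the function
$$f(z)=c\,\exp\big(2\,\mathrm{Re}\,(c^2(z-z_0))\big)$$
solves (E1), with $(f,\partial f)(z_0)=(c,c^3)$. These vectors span $\mathbf C^2$ over $\mathbf R$, because $\mathrm{Re}(a_1c+a_2c^3)$ vanishes on the unit circle only if $a_1=a_2=0$. The claim follows since (E1) is $\mathbf R$-linear.

For $0<|w|<1$ write
$$w=e^{-t+i\theta},\qquad\text{so that }\ t=-\log|w|>0 .$$
We restrict functions of $(z,w)$ to a $J$-holomorphic graph and regard them as functions of $z$. Then (E1) and its conjugate read
$$\overline\partial(t-i\theta)=-e^{-2i\theta},\qquad \partial(t+i\theta)=-e^{2i\theta}.$$
Set $k=e^{-2i\theta}\,\partial t$. Solving the second equation for $\partial\theta$, and then applying $\partial$ to the first, gives
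$$\partial t=k\,e^{2i\theta},\qquad \partial\theta=i(k+1)\,e^{2i\theta},\qquad \partial\overline\partial(t-i\theta)=-2(k+1). \tag{E2}$$
Since $\partial f/f=-(2k+1)e^{2i\theta}$, *there is a graph through any given point with any given value $k\in\mathbf C$ at that point.*

For $0<R\le 1$ put
$$b=R^2-|z|^2,\qquad g=b+ze^{2i\theta},\qquad h=\mathrm{Re}\,(ze^{2i\theta}).$$
We have $\overline\partial b=-z$ and $\partial\overline\partial b=-1$. For $0<\alpha<1$, the product rule and (E2) therefore give
$$\partial\overline\partial(b\,t^\alpha)=t^\alpha\Big(-1-2\alpha\,\frac{\mathrm{Re}(kg)+b}{t}-\alpha(1-\alpha)\,b\,\frac{|k|^2}{t^2}\Big). \tag{E3}$$

## II. The barrier.

Formula (E3) suggests the construction. If $\alpha$ is close to 1, a suitable $k$ of size comparable to $t$ makes the right side positive, except near the zeros of $g$. At those zeros $h=-b<0$, so $h_{\theta\theta}=-4h>0$. A small multiple of $h$ will supply the missing positivity.

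**Lemma.** *Let $0<R\le1$, let $\alpha=16/(16+R^2)$, and set*
$$\Phi=b\,t^\alpha+\tfrac12\,\alpha(1-\alpha)\,h\,t^{\alpha-2}.$$
*If $r>0$ is small enough, then through each point $p$ of*
$$K=\{|z|\le R,\ 0<|w|\le r\}$$
*there is a $J$-holomorphic graph along which $\partial\overline\partial\Phi>0$ at $p$.*

**Proof.** Choose the graph so that, at $p$,
$$|k|=\frac{t}{2(1-\alpha)},\qquad kg=-|k|\,|g|.$$
All quantities below are evaluated at $p$. We assume $t\ge1$, and the constants in $O(\cdot)$ depend only on $R$. Put
$$M=\alpha(1-\alpha)\frac{|k|^2}{t^2}=\frac{\alpha}{4(1-\alpha)}=\frac4{R^2}.$$

(1) *The first term.* By (E3),
$$\partial\overline\partial(b\,t^\alpha)=t^\alpha\big(-1+4M|g|-Mb+O(1/t)\big).$$

(2) *The second term.* By (E2), each of $\partial t$, $\partial\theta$, $\partial\overline\partial t$, $\partial\overline\partial\theta$ is $O(t)$, and $|\partial\theta|^2=|k|^2+O(t)$. Hence $\partial(t^{\alpha-2})$ and $\partial\overline\partial(t^{\alpha-2})$ are $O(t^{\alpha-2})$. As a function of $(z,\theta)$, $h$ is bounded together with its first and second derivatives, and $h_{\theta\theta}=-4h$. So along the graph
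$$\partial h=O(t),\qquad \partial\overline\partial h=-4h|k|^2+O(t).$$
The product rule now gives
$$\tfrac12\,\alpha(1-\alpha)\,\partial\overline\partial(h\,t^{\alpha-2})=t^\alpha\big(-2Mh+O(1/t)\big).$$

(3) *The sum.* From $ze^{2i\theta}=g-b$ and $b\ge0$ we get $h\le|g|-b$ and $|z|\le|g|+b$. As $|z|\le1$, it follows that
$$4|g|-b-2h\ \ge\ 2|g|+b\ \ge\ \max(|z|^2,b)\ \ge\ R^2/2 .$$
Adding (1) and (2), we obtain
$$t^{-\alpha}\,\partial\overline\partial\Phi\ \ge\ -1+MR^2/2+O(1/t)\ =\ 1+O(1/t).$$
This is positive when $r$ is small, since $t\ge-\log r$. Q.E.D.

## III. Non-existence of logarithmic poles.

**Proposition 1.** *Let $\lambda$ be $J$-plurisubharmonic near $0$ in $\mathbf C^2$, with $\lambda(z,w)\le\log|w|$. Then $\lambda\equiv-\infty$ near $0$.*

**Proof.** Choose $0<R\le1$ such that $\lambda$ is defined, and satisfies the inequality, on a neighborhood of $\{|z|\le R\}\times\{0\}$. Take $\Phi$ and $K$ from the Lemma, with $r<1$ so small that $\overline K$ lies in that neighborhood. Let $\Sigma$ be the part of $K$ where $|z|=R$ or $|w|=r$. Because $b=0$ on $|z|=R$, there is a constant $C$ with $\Phi\le C$ on $\Sigma$.

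We claim that for every $\epsilon>0$
$$\epsilon\lambda+\Phi\le C\quad\text{on }K. \tag{E4}$$
The left side is upper semicontinuous. It tends to $-\infty$ as $w\to0$, uniformly in $z$, since $\lambda\le-t$ and $\Phi=O(t^\alpha)$ with $\alpha<1$. So if (E4) fails, the left side attains a finite maximum, greater than $C$, at a point $p\in K$. As $\lambda<0$ on $K$, the point $p$ is not in $\Sigma$, and it is therefore interior to $K$.

Restrict to the graph through $p$ given by the Lemma. Near $p$ on this graph, $\lambda$ is subharmonic and $\Phi$ has positive Laplacian. Hence the mean of $\epsilon\lambda+\Phi$ over a small circle about $p$ exceeds its value at $p$. This contradicts maximality, and (E4) is proved.

Letting $\epsilon\to0$, we find that $\Phi\le C$ at every point of $K$ where $\lambda$ is finite. But $\Phi\to+\infty$ as $(z,w)\to0$ with $w\ne0$. So near $0$ we have $\lambda=-\infty$ off $\{w=0\}$. On $\{w=0\}$ this holds by hypothesis. Q.E.D.

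**Remark.** The proof is unchanged if one only assumes $\lambda\le-\big|\log|w|\big|^{\gamma}$ on a neighborhood of $\{|z|\le R\}\times\{0\}$, where $R\le 1$ and $\gamma>16/(16+R^2)$.

## IV. Powers of the logarithm.

The bound on $\gamma$ in the Remark tends to 1 as $R\to0$. The next statement shows that it must.

**Proposition 2.** *For each $0<\gamma<1$ there is a $J$-plurisubharmonic function $\lambda$ near $0$, smooth off $\{w=0\}$, such that $\lambda\le-\big|\log|w|\big|^\gamma$.*

**Proof.** Take $R\le 1$ with $\gamma R^2<1-\gamma$. Since $|g|\le b+|z|$, there is $\rho>0$ such that
$$b\ge R^2/2\quad\text{and}\quad\gamma|g|^2\le(1-\gamma)\,b\qquad\text{for }|z|<\rho .$$
On $\{|z|<\rho,\ |w|<1\}$ let $\Psi=-b\,t^\gamma$, with $\Psi=-\infty$ on $\{w=0\}$. Along any $J$-holomorphic graph, at points where $w\ne0$, formula (E3) gives
$$t^{-\gamma}\,\partial\overline\partial\Psi\ \ge\ 1-2\gamma|g|\,x+\gamma(1-\gamma)\,b\,x^2\ \ge\ (1-\gamma|g|x)^2\ \ge\ 0,$$
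where $x=|k|/t$.

Now let $u=(u_1,u_2)$ be any $J$-holomorphic disc in this domain. If $u_1$ is constant, then $u_2$ is holomorphic and $\Psi\circ u$ is a convex increasing function of $\log|u_2|$, hence subharmonic or identically $-\infty$.

If $u_1$ is not constant, then $u$ is locally a reparametrized graph off the discrete set $\{u_1'=0\}$. By continuity, $\Delta(\Psi\circ u)\ge0$ wherever $u_2\neq0$. At the zeros of $u_2$, the function $\Psi\circ u$ is upper semicontinuous with value $-\infty$, so the sub-mean inequality is trivial there.

Thus $\Psi$ is $J$-plurisubharmonic, and we take $\lambda=2R^{-2}\Psi$. Q.E.D.
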